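# Global existence and scattering for the semilinear wave equation on the first Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_t^2u-\Delta_{\mathrm H}u=|u|^p$ on the Heisenberg group $\mathbf H_1$, with neither damping nor mass. For every $p>2$, small smooth compactly supported data give a global solution, which scatters and decays at almost the linear rate $t^{-1/2}$. No symmetry is assumed. The range is optimal, since scattering fails for $1<p\le2$. The proof rests on the fact that the eigenvalues of the one-dimensional harmonic oscillator are odd integers, while the nonlinearity is even.

## 1. Introduction

We consider the Cauchy problem
$$
\begin{cases}\partial_t^2u-\Delta_{\mathrm H}u=|u|^p,& \eta\in\mathbf H_1,\ t>0,\\ u(0,\eta)=\varepsilon u_0(\eta),\quad \partial_tu(0,\eta)=\varepsilon u_1(\eta),\end{cases}\tag{1.1}
$$
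with real $u_0,u_1\in C_c^\infty(\mathbf H_1)$. Our aim is to find the powers for which small solutions behave like free waves.

In Euclidean space the threshold for global existence is the Strauss exponent; see John [8] and Georgiev–Lindblad–Sogge [5]. On Heisenberg groups, sharp results are available when damping is present. Ruzhansky and Tokmagambetov [17] treated damping together with mass. Palmieri [15] proved decay estimates in the massless damped case, and Georgiev and Palmieri [6] used them to identify the Fujita exponent as critical; see also [4].

Much less is known without damping. Pohozaev and Véron [16] proved nonexistence under a sign condition for $p\le(\mathcal Q+1)/(\mathcal Q-1)$, where $\mathcal Q$ is the homogeneous dimension. Bahouri, Gérard and Xu [1] showed that free waves decay only like $t^{-1/2}$; further linear estimates are in [2, 14, 19]. At this rate $\|u(t)\|_\infty^{p-1}$ is integrable only for $p>3$. We know of no published scattering result for (1.1) with $p\le3$.

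We write $\eta=(z,\tau)$ with $z=(x,y)$, and set
$$X=\partial_x-\tfrac y2\partial_\tau,\qquad Y=\partial_y+\tfrac x2\partial_\tau,\qquad L=-\Delta_{\mathrm H}=-X^2-Y^2,\qquad \Box=\partial_t^2+L .$$
Here $\mathcal Q=4$, and $H^s$ denotes the domain of $L^{s/2}$. A *free wave* is a solution of $\Box u_+=0$ with data in $H^1\times L^2$.

**Theorem 1.1.** *Let $p>2$. For all sufficiently small $\varepsilon>0$, problem (1.1) has a unique bounded solution $u\in C([0,\infty),H^2)\cap C^1([0,\infty),H^1)$. It satisfies*
$$\|u(t)\|_{L^\infty}\le C_\alpha\,\varepsilon\,(1+t)^{-\alpha}\qquad\text{for every }\alpha<\tfrac12 .$$
*Moreover, there are $\gamma>0$ and a free wave $u_+$, bounded in $H^1\times L^2$, such that*
$$\|(u-u_+)(t)\|_{H^1}+\|\partial_t(u-u_+)(t)\|_{L^2}\le C\varepsilon^p(1+t)^{-\gamma}.$$

**Theorem 1.2.** *Let $1<p\le2$. Let $u\in C([0,\infty),H^2)\cap C^1([0,\infty),H^1)$ solve (1.1) and have nonzero energy. Then $u$ is not asymptotic to any free wave in $H^1\times L^2$. If $p<2$, then $\limsup_{t\to\infty}t^{-c}\|u(t)\|_{H^2}=\infty$ for some $c=c(p)>0$.*

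The energy $\frac12\|\partial_tu\|_2^2+\frac12\|L^{1/2}u\|_2^2-\frac1{p+1}\int|u|^pu$ is positive for nontrivial data and small $\varepsilon$. Thus $p=2$ is the critical exponent for small data scattering. We do not prove finite time blow-up in the whole range $p\le2$.

**Remark 1.** The mechanism is as follows. A free wave resembles a sum of terms $t^{-1/2}e^{ijt^2/4\tau}\alpha_j$ with $j$ odd. An even function of such a sum contains only even harmonics, which do not resonate. The linearized equation still has resonances, but they last only for a time $t^{1/2}$. Their effect $t^{1/2}t^{-(p-1)/2}$ is dyadically summable exactly when $p>2$.

We use Klainerman's vector field method [10], spaces of Bourgain's type [3], and periodic profiles as in nonlinear geometric optics [9]. The use of nonresonance goes back to Shatah [18]. Our parity condition is related to mass nonresonance for Schrödinger systems [7] and to the expansion of homogeneous nonlinearities into harmonics [12].

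Section 2 introduces the function spaces, and Section 3 derives bilinear estimates from properties of Hermite functions. The two theorems are proved in Sections 4 and 5.

## 2. Fourier transform and function spaces

Let
$$\Omega=x\partial_y-y\partial_x,\quad \tilde X=\partial_x+\tfrac y2\partial_\tau,\quad \tilde Y=\partial_y-\tfrac x2\partial_\tau,\quad S_0=t\partial_t+2\tau\partial_\tau,\quad S=S_0+z\cdot\nabla_z .$$
The letter $\Gamma$ denotes any of $1,S,\Omega,\tilde X,\tilde Y,\partial_\tau$. These commute with $\Box$, except that $\Box S=(S+2)\Box$.

We write $v=(2\pi)^{-1}\int e^{i(t\omega-\tau\lambda)}\hat v(\xi,z)\,d\xi$ with $\xi=(\omega,\lambda)$. The *spectrum* of $v$ is the $\xi$-support of $\hat v$. Functions of $\xi$ are identified with Fourier multipliers.

Under this transform, $(X,Y)$ becomes a magnetic gradient $\nabla_\lambda$, and $L$ becomes
$$L_\lambda=-\Delta_z+\tfrac14\lambda^2|z|^2+i\lambda\Omega .$$
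Multiplication by $e^{i\lambda xy/2}$ and a Fourier transform $y\to y'$ turn $L_\lambda$ into the oscillator $-\partial_x^2+(y'-\lambda x)^2$. Hence its eigenvalues are $N^2=\mu|\lambda|$, with *levels* $\mu=1,3,5,\dots$. By Cauchy–Schwarz in $y'$, the spectral projections satisfy
$$\|\Pi_\mu\|_{L^2\to L^\infty}=\|\Pi_\mu\|_{L^1\to L^2}\le|\lambda|^{1/2}.\tag{2.1}$$

We shall constantly use the quantities
$$m=\frac{\omega^2}\lambda,\quad r=\frac\omega\lambda,\quad d=\operatorname{dist}(m,2\mathbb Z+1),\quad \kappa=|\omega|+\Big|\frac\lambda\omega\Big|,\quad \rho=\frac{2\tau}t,\quad \phi=\frac{t^2}{4\tau}.$$
With $D=\omega^2-\mu|\lambda|$, define
$$\|v\|_{\mathcal X^s}^2=\sum_\mu\int|D|\,\kappa^{2s-1}\|\Pi_\mu\hat v\|_{L^2_z}^2\,d\xi,\qquad 0\le s\le1 .$$
The weight of $\mathcal X^0$ equals $\big||m|-\mu\big|\,|\omega|/(1+|m|)$.

**Conventions.** Fix a small $\delta>0$, and let $T$ be a large parameter. We write $a\lessapprox b$ if $a\le C_\delta T^{C\delta}b$ with an absolute constant $C$. A quantity is *negligible* if it can be made $O(T^{-K})$ for any prescribed $K$. Estimates and support statements are understood up to negligible errors.

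All functions below are bounded by powers of $T$. We only use frequencies at which $|\omega|^{\pm1},|\lambda|^{\pm1},\mu$ are bounded by a power of $T$; Section 4.1 explains why this suffices. We may likewise truncate $\big||m|-\mu\big|$ and $d$ from below at a high negative power of $T$. Dyadic decompositions then cost only logarithms, and
$$\int\frac{dm}{|m|\,d}\lessapprox1.\tag{2.2}$$
A quantity of fixed dyadic size and that size are denoted by the same letter.

**Lemma 2.1.** *We have*
$$\int d\,\kappa^{2s-1}\big(\|\hat v\|^2_{L^\infty_z}+|\lambda|\|\hat v\|_{L^2_z}^2\big)\,d\xi\lessapprox\|v\|^2_{\mathcal X^s},\tag{2.3}$$
$$\|L^{s/2}v\|_{L^\infty_tL^2_\eta}\lessapprox\|v\|_{\mathcal X^s},\tag{2.4}$$
$$\|v\|_{L^\infty_{z,t}L^2_\tau}+\||\omega|^{-1/2}v\|_{L^\infty_\eta L^2_t}+\||\omega|^{1/2}v\|_{L^2_zL^\infty_\tau L^2_t}\lessapprox\|v\|_{\mathcal X^1}.\tag{2.5}$$

*Proof.* Estimate (2.3) follows from (2.1) and $\sum_\mu\big||m|-\mu\big|^{-1}\lessapprox1/d$. For (2.4), use $\int N^{2s}\kappa^{1-2s}|D|^{-1}d\omega\lessapprox1$, which is clear for $s=0,1$ and follows by Hölder's inequality in between. For (2.5), apply Plancherel's theorem in one frequency variable and Cauchy–Schwarz in the other, using (2.2) and (2.3). ∎

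**Lemma 2.2.** *Suppose that $\|S_0^nf\|_2\le C_n\sigma^nT^C$ for all $n$, and that $\omega,\lambda$ have fixed dyadic sizes. Fix $(t,\tau)$ and put $\Xi=|t\omega|+|\tau\lambda|$. If $|t\omega-2\tau\lambda|\ge\vartheta\Xi$ on the spectrum, and $\vartheta\Xi\gtrsim T^\delta(\sigma+\vartheta^{-1})$, then $f(t,\cdot,\tau)$ is negligible.*

*In particular, if $t\sim P$, $r\sim1$, $|\omega|\sim M\gtrsim1$ and $\sigma\lesssim M$, only frequencies with*
$$|r-\rho|\le T^\delta(M^{-1}+P^{-1})\tag{2.6}$$
*contribute to $f(t,\cdot,\tau)$.*

*Proof.* Use the coordinates $m$ and $\log|\omega|$, in which $S_0$ differentiates the amplitude in the second variable. In that variable the phase has first derivative $t\omega-2\tau\lambda=t\lambda(r-\rho)$ and higher derivatives $O(\Xi)$. Integrate by parts repeatedly. ∎

## 3. Hermite functions and bilinear estimates

Let $B=\{|z|\le T^\delta\}$. We start with elementary bounds for eigenfunctions; compare [11].

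**Lemma 3.1.** *Let $f=\Pi_\mu f$ and $\|f\|_{L^2_z}=1$.*

*(a) The components of $\nabla_\lambda f$ lie in the levels $\mu\pm2$, and $z\cdot\nabla_zf$ lies in the levels $\mu,\mu\pm2$. If $f$ has angular frequencies at most $A$, each monomial of degree $n$ in $|\lambda|^{1/2}z$ and $|\lambda|^{-1/2}\nabla_z$ maps $f$ to a function of norm $O((\mu+A)^{n/2})$.*

*(b) If $N\gtrsim1$, then $\|f\|^2_{L^2(2B)}+N^{-2}\|\nabla_\lambda f\|^2_{L^2(2B)}\lessapprox|\lambda|/N$.*

*(c) Fix $\mu$. Let $\lambda$ have fixed dyadic size and range over a set on which $\lambda$ and $N\gtrsim1$ vary by $O(1)$. There is a Hilbert seminorm, independent of $\lambda$, which dominates the $L^\infty(B)$ norm and is $\lessapprox|\lambda|^{1/2}$ on all such $f$.*

*Proof.* (a) This follows from the creation and annihilation relations, since the Hermite operator $L_\lambda-i\lambda\Omega$ is at most $(\mu+A)|\lambda|$ on $f$.

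(b) Let $-h''+\lambda^2x^2h=N^2h$ with $\|h\|_2=1$. The function $h'^2+(N^2-\lambda^2x^2)h^2$ has derivative $-2\lambda^2xh^2$, so it is bounded by $2|\lambda|N$. It equals $h'^2$ at a maximum of $|h'|$. Therefore $\|h'\|_\infty^2\le2|\lambda|N$, which gives $\sup_x\int|Xf|^2dy\le2|\lambda|N$. The same holds for $Y$ with $x,y$ exchanged. Testing $L_\lambda f=N^2f$ against $\psi^2f$, with a cutoff $\psi$, bounds $f$ itself.

(c) Fix $\lambda_*,N_*$ in the range, and a cutoff $\psi$ supported in $2B$ and equal to $1$ on $B$. Take the square of the seminorm to be
$$(|\lambda_*|+N_*)\big(\|\psi g\|_2^2+N_*^{-2}\|(L_{\lambda_*}-N_*^2)(\psi g)\|_2^2\big).$$
It dominates a multiple of $\|\psi g\|_\infty^2$, by (2.1) and Cauchy–Schwarz over the levels. Since $\nabla_{\lambda_*}=\nabla_\lambda+O(|z|)$, we have $|(L_{\lambda_*}-N_*^2)(\psi f)|\lessapprox N|f|+|\nabla_\lambda f|$ on $2B$. By (b), the square of the seminorm of $f$ is $\lessapprox(|\lambda|+N)\min(1,|\lambda|/N)\sim|\lambda|$. ∎

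Let $P\gtrsim1$ and $\mathcal R=\{1/4<t/P<4,\ 1/4<\rho<4\}$. A *bump* is a function of $(t/P,\rho)$ from a bounded subset of $C_c^\infty((1/4,4)^2)$. Define
$$\|a\|_{\mathcal A}=\|a\|_{L^2_tL^\infty_\tau L^2(B)}+\|a\|_{L^2_\tau L^\infty_tL^2(B)}+\|a\|_{L^2(B^c;\,L^2_tL^\infty_\tau\cap L^2_\tau L^\infty_t)},$$
$$\|a\|_{\mathcal B}=\Big\|\sup_{t_0,\tau}\|a\|_{L^2(|t-t_0|\le1)}\Big\|_{L^2_z}.$$

For fixed $z$, let $[f]$ be the $L^2$ norm of $f$ on the square of side $8$ centred at $(t,\tau)$. For $f$ supported in $\mathcal R$ and $\ell\ge1$, put
$$[f]_\ell=[f]+\ell^{-1}[(\partial_t+\rho\partial_\tau)f]+(\ell P)^{-1}[\partial_\tau f].$$
On a unit square $Q$ we have $\rho=\rho_Q+O(1/P)$ within $\mathcal R$. Sobolev's inequality along the direction $(1,\rho_Q)$ therefore gives
$$\|f\|_{L^2_\perp L^\infty_\parallel(Q)}\lesssim\ell^{1/2}\inf_Q[f]_\ell,\qquad\text{and hence}\qquad\|f\|_{\mathcal B}\lesssim\ell^{1/2}\|[f]_\ell\|_{L^2_zL^\infty_{t,\tau}}.\tag{3.1}$$

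Fix a small absolute constant $c_1$. We call $v$ *low* if $\kappa\le c_1$ on its spectrum. In the range $\kappa>c_1$, we call $v$ *resonant* if $\big||m|-\mu\big|\le1/4$, and *nonresonant* if $\big||m|-\mu\big|>1/4$.

**Lemma 3.2.** *Let $\|v\|_{\mathcal X^1}\le1$, with $\omega,\lambda$ of fixed signs and $\omega,\lambda,d$ of fixed dyadic sizes.*

*(a) If $v$ is nonresonant, then $\|fv\|_2\lessapprox\|f\|_{\mathcal B}$.*

*(b) If $v$ is low, then $\|fv\|_2\lessapprox|\omega|^{1/2}\|[f]\|_{\mathcal A}$.*

*(c) If $v$ is resonant, split it as $\sum v_q$ over frequency squares of side $e\le1$. Put $\Lambda_e=|\omega|\min(1,d+e|r|+er^2)$ and $v^*=(\sum|v_q|^2)^{1/2}$. Then*
$$\|av^*\|_2^2+|\lambda|\,\|av^*\|^2_{L^1(B^c;L^2_{t,\tau})}\lessapprox e\Lambda_e^{-1}\|a\|_{\mathcal A}^2 .$$

*(d) If $v$ is resonant and $f$ is supported in $\mathcal R$, then $\|fv\|_2\lessapprox\ell^{1/2}\|[f]_\ell\|_{\mathcal A}$.*

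*Proof.* (a) Here (2.3) holds without the factor $d$, and $\kappa\gtrsim\langle\omega\rangle$. Apply Bernstein's inequality on unit time intervals.

(b) Estimate (2.3) remains true with $L^\infty_z$ replaced by the Euclidean space $H^{1+\delta'}(B)$, for $\delta'$ small. Indeed, for $N\le1$ we use (2.1) and Lemma 3.1(a), and for $N\ge1$ we use $|D|\sim N^2$. As in (2.5), it follows that $\|v\|_{L^\infty_\tau L^2_tL^\infty(B)}\lessapprox|\omega|^{1/2}$. On $B^c$ we use (2.5) itself. Since $v$ has spectrum in the unit ball, $|v|^2$ is dominated by its averages at unit scale, so $f$ may be replaced by translates of $[f]$.

(c) Note that $\|v\|^2_{\mathcal X^1}\sim d|\lambda\omega|\,\|v\|_2^2$. Lemma 3.1(c) applies to each level of $v_q$, because $|\partial_\lambda N|\sim|r|$ and $\big|N-|\omega|\big|\lesssim1/|r|$.

If $|r|\le1$, then $q$ meets $O(1)$ levels. For fixed $\lambda$, each occupies a set of $\omega$ of measure $\lesssim\min(e,d/|r|)$. Thus
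$$\|v_q\|^2_{L^\infty_tL^2_\tau L^\infty(B)}\lessapprox\frac{\min(e,d/|r|)}{d|\omega|}\|v_q\|^2_{\mathcal X^1}\sim\frac e{\Lambda_e}\|v_q\|_{\mathcal X^1}^2 .$$
If $|r|\ge1$, then $q$ meets $O(1+er^2)$ levels. For fixed $\omega$, each occupies a set of $\lambda$ of measure $\lesssim\min(e,d/r^2)$. This gives the same bound in $L^\infty_\tau L^2_tL^\infty(B)$.

The same computations can be made at each fixed $z$. They give these bounds with the $z$-norm outermost, either in $L^\infty_z$ or, after multiplication by $|\lambda|^{1/2}$, in $L^2_z$. Now apply Hölder's inequality and sum over $q$.

(d) Take $e=1$. A strip of bounded width around a line $\omega-\rho_Q\lambda=\text{const}$ meets $O(\Lambda_1)$ of the squares carrying $v$. The bound $O(|\omega|)$ is obvious. When $|r|$ is small, $|dm/d\omega|\sim|r|$ along the line, so the number is $\lesssim|m|(1+d/|r|)\sim\Lambda_1$.

Let $\varphi_Q\ge1$ on $Q$ be a translate of a fixed Schwartz function with bounded spectrum. By Cauchy–Schwarz, the squared $L^2$ norm of $\varphi_Qv$ on any line of direction $(1,\rho_Q)$ is $\lesssim\Lambda_1\|\varphi_Qv^*\|^2_{L^2_{t,\tau}}$. Combine this with (3.1), sum over $Q$, and apply (c) to translates of $[f]_\ell$. ∎

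## 4. Proof of Theorem 1.1

We bound the Picard iterates. First we show that an iterate is approximately an odd periodic profile in the phase $\phi$. We then use this structure to estimate each norm of the next iterate.

### 4.1. The norms

Let $\zeta(t)$ be smooth, vanish for $t\le1/2$, and equal $1$ for $t\ge1$. Put $u_T=e^{-t/T}\zeta u$. Then
$$u_T=-D_T^{-1}\big(e^{-t/T}\Box(\zeta u)\big),\qquad D_T=(\omega-i/T)^2-\mu|\lambda| .\tag{4.1}$$
We have $|D_T|\ge|D|$ and $|(T\partial_T)^nD_T|\lesssim|D_T|$. In particular, repeated commutators of $S$ with $D_T^{-1}$ are $O(|D_T|^{-1})$.

By finite propagation speed [13], the iterates are supported in the light cone of the data, where $|z|+|\tau|^{1/2}\lesssim\langle t\rangle$. Cover this cone by dyadic *regions* $t\sim T'$, $\pm\rho\sim\rho_0\lesssim T'$. The reflection $(y,\tau)\mapsto(-y,-\tau)$ and the scaling
$$u\mapsto\rho_0^2\,u(\rho_0t,\rho_0z,\rho_0^2\tau)$$
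map such a region into $\mathcal R$, with $P=T'/\rho_0$. This scaling preserves $\mathcal X^0$. It also preserves $\int uv_1v_2$ when $v_1\in\mathcal X^s$ and $v_2\in\mathcal X^{1-s}$ are scaled isometrically.

Let
$$\Sigma=\{0\}\cup\{m\in\mathbb Z\setminus\{0\},\ 1/8\le r\le8\},\qquad \varpi=1+P\min(1,\operatorname{dist}(\xi,\Sigma)).$$
Define $\varpi_{\rm ev}$ in the same way, keeping only even $m$. We let $\mathcal N_T(u)$ be the sum of the following quantities.

**(N1)** The norms $\|\Gamma u_T\|_{\mathcal X^s}$, for all $\Gamma$ and $s\in\{0,\frac12\}$.

**(N2)** The supremum, over $M\ge1$ and intervals $I$ of length $1/M$, of
$$M\,\big\|\mathbf 1_{\{M/8\le|m|,\,\mu\le8M,\ \log|r|\in I\}}\,u_T\big\|_{\mathcal X^0}.$$

**(N3)** The supremum, over $M\ge1$ and the regions with $T'=T$, of
$$M^{-1/2}\Big(\|\mathbf 1_{|\omega|\le M}\,\varpi^{1/2}\hat h\|_{L^2_\xi L^1_z}+\|\mathbf 1_{|\omega|\le M}\,\varpi_{\rm ev}^{1/2}\hat h\|_{L^2_\xi(L^1_z+L^2_z)}\Big).$$
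Here $h=\chi\Box u$ in the scaled variables, and $\chi$ belongs to a fixed partition of unity. The weights vary slowly at scale $1/P$, so multiplying $h$ by a bump is harmless.

Put $\gamma=\min(1,p-2)/16$ and $\partial=(\partial_t,X,Y)$. We say that $u\in\mathcal Z(b)$ if $u$ is real, is supported in the light cone, and satisfies
$$\mathcal N_T(u)\le bT^\gamma\quad(T\ge1\text{ dyadic}),\qquad\|u(t)\|_\infty\le b\langle t\rangle^{-1/4},\tag{4.2}$$
$$\|\Gamma u\|_2\le b\langle t\rangle,\quad\|\partial\Gamma u\|_2\le b\langle t\rangle^2,\quad\|\partial^2u\|_2\le b\langle t\rangle^3,\quad\|\partial^2\Gamma u\|_2\le b\langle t\rangle^6.\tag{4.3}$$

The crude bounds (4.3) justify our conventions. They give power decay for large $\omega,\lambda,N$ and for large frequencies of $S$ and $\Omega$. Together with the support condition, they also bound the Fourier transforms uniformly for small $\omega$ and $\lambda$, where the factor $\kappa^{-1}\le|\lambda|^{-1/2}$ is integrable. Thus all frequencies outside a polynomial range are negligible, both in the norms above and in $L^\infty\cap L^2_zL^\infty_{t,\tau}$. Regions in which $\rho_0$ is a high negative power of $T$ have negligible volume.

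**Pieces.** In Sections 4.2–4.5 we assume $C_0\le T'\le T^2$, with $C_0$ large, and normalize $\mathcal N_{T''}(u)\le1$ for $T''\sim T'$. We work in the scaled variables.

Choose $k\in C_c^\infty(-\frac12,\frac12)$ with $\int k=1$, and a standard even cutoff $\psi$. Put
$$Q_A=\psi(i\Omega/A)\int k(s)\,e^{s(S+2)/A}\,ds .$$
Decompose $u_P$ by $Q_1$ and the operators $Q_A-Q_{A/2}$, with $A$ dyadic. Then apply smooth dyadic cutoffs in $m,r,\mu$. We call the resulting functions $f$ *pieces*, and set
$$\sigma=A+\mu+|m| .$$
Each application of $S$ costs a factor $A$. By Lemma 3.1(a), each application of $S_0$ costs $A+\mu$, in $L^2$ with any weight depending only on $m$. The same lemma shows that $f$ is negligible for $|z|\ge T^\delta(\sigma/|\lambda|)^{1/2}$.

A piece is *static* if $|m|\le1/2$. A nonstatic piece is *hyperbolic* if $|m|\sim\mu$. All the other pieces, including the static ones, are *elliptic* and satisfy $\big||m|-\mu\big|\sim|m|+\mu$. By (N1) and (N2), $\|f\|_{\mathcal X^0}\lesssim1/A$, and
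$$\|f\|_2^2\lesssim\frac{1+|m|}{|\omega|(|m|+\mu)A^2}\qquad\text{(elliptic)},\tag{4.4}$$
$$\|f\|^2_{\mathcal X^0}\lesssim\frac1{\max(A^2,|m|)},\qquad\|f^I\|^2_{\mathcal X^0}\lesssim\frac{|I|}{|m|}\qquad\text{(hyperbolic)}.\tag{4.5}$$
Here $f^I$ is $f$ cut smoothly to $\log|r|\in I$, where $|I|\ge1/|m|$. Finally, a piece is *aligned* if its spectrum meets $\{1/8\le r\le8\}$. By Lemma 2.2,
$$\text{a piece that is not aligned is negligible on }\mathcal R\text{ unless }P|\xi|\lessapprox\sigma.\tag{4.6}$$

### 4.2. Decomposition into profiles

A *profile of order $\sigma$* is a function $U=\sum_{|j|\le\sigma}e^{ij\theta}\alpha_j(t,z,\tau)$ whose coefficients have spectrum in $|\xi|\le\sigma/P$. It is *odd* or *even* if only odd or only even $j$ occur. Its norms are those of $|\alpha|=(\sum|\alpha_j|^2)^{1/2}$.

For $h\in\mathbb R^3$, let $U(\cdot+h)$ be the translate by $(h_0,Ph_1,Ph_2)$ in $(\theta,t,\tau)$. Let $U_h$ be its restriction to $\theta=\phi$. On $\mathcal R$ we have $\partial_t\phi\sim1$ and $(\partial_t+\rho\partial_\tau)\phi=0$. Hence, for $\sigma\le P$ and any bump $\chi$,
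$$[\chi U_0]_1\lesssim|\alpha|*\varphi,\tag{4.7}$$
where $\varphi(t,\tau)$ is a fixed rapidly decreasing function.

**Proposition 4.1.** *Let $\chi$ be a bump. Let $\Phi(\omega)$ be a real even symbol of order zero, equal to $1$ for $|\omega|\le T^{2\delta}$. There is a decomposition into real functions*
$$\chi\,\Phi u_P=U_0+u_{\rm s}+E,\qquad U=\sum_{1\le\sigma\le P}U^\sigma,\qquad u_{\rm s}=\sum_{\sigma\ge1}u_{\rm s}^\sigma,$$
*with dyadic sums, which has the following properties.*

*(a) $U^\sigma$ is an odd profile of order $\sigma$, and $\|U^\sigma\|_{\mathcal A}\lessapprox\sigma^{-1/2}$.*

*(b) $u_{\rm s}^\sigma$ is a profile of order $\sigma$ independent of $\theta$, and*
$$\|u_{\rm s}^\sigma\|_{L^2_\eta L^\infty_t}\lessapprox\sigma^{-1/2},\qquad\|u_{\rm s}\|_{L^\infty_zL^2_\tau L^\infty_t}\lessapprox P^{-1/2}.$$

*(c) $U^\sigma$ and $u^\sigma_{\rm s}$ have $L^2$ norm $\lessapprox(P/\sigma)^{1/2}$ and $L^2_zL^\infty_{t,\tau}$ norm $\lessapprox P^{-1/2}$.*

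*(d) $\|E\|_2\lessapprox1$, $\|E\|_{\mathcal B}\lessapprox P^{-1/2}$, and $\|Ev\|_2\lessapprox P^{-1/2}\|v\|_{\mathcal X^1}$ for all $v$.*

*Proof.* We absorb $\Phi$ in the cutoffs defining the pieces, and take real parts at the end.

*Step 1: pieces that are not aligned.* Suppose that such a piece is nonstatic, or is static with $|\omega|\ge1$. By (2.4) and (4.4)–(4.6), $|\lambda|\,\|f\|^2_{L^2(t\sim P)}$ is $\lessapprox P\omega^2/\sigma^2$ in the hyperbolic case and $\lesssim|\xi|/\sigma$ in the elliptic case. Both are $\lessapprox1/P$. Bernstein's inequality gives $\|\chi f\|_{L^2_{z,t}L^\infty_\tau}\lessapprox P^{-1/2}$. By (2.5), $\chi f$ satisfies (d).

*Step 2: size of the aligned pieces.* Here $|\omega|\sim|\lambda|\sim|m|$. Split the piece into the part where $P\operatorname{dist}(m,\mathbb Z)\lesssim T^\delta\sigma$, for which we set $R=T^\delta\sigma$, and dyadic parts where $P\operatorname{dist}(m,\mathbb Z)\sim R>T^\delta\sigma$. Split further according to whether $\big||m|-\mu\big|\ge1/8$ or $\le1/4$. Write $f_j$ for the portion with $m$ near the integer $j$. We claim that, on $\mathcal R$, each part agrees with a function of one of three kinds:

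1. $\big||m|-\mu\big|\ge1/8$, and $\|f\|_2\lessapprox R^{-1/2}\max(1,|\lambda|^{-1/2})$.
2. $\big||m|-\mu\big|\le1/4$, and both $f$ and $(\sum|f_j|^2)^{1/2}$ have $L^2(t\sim P)$ norm $\lessapprox P^{1/2}/R$.
3. $\big||m|-\mu\big|\le1/4$, $R=T^\delta\sigma$, $\sigma\sim|m|$, and (4.5) holds.

For $R=T^\delta\sigma$ this follows from (2.4), (4.4) and (4.5), with kind 2 corresponding to $A\ge|m|$.

For larger $R$, express the part by (4.1) and test it against a function supported in $\mathcal R$. The source is then paired with a function $w$ on which $S_0$ costs $\sigma$. All multipliers involved are smooth in $\omega$ at scale $R/P$, so $w$ is negligible unless $t\sim P$. Since $P|\omega|\gtrsim R>T^\delta\sigma$, Lemma 2.2 shows that $w$ is also negligible unless $\rho\sim1$.

We may therefore restrict the source to boundedly many neighbouring regions and use (N3). On the spectrum we have $\varpi\gtrsim R$, and $\varpi_{\rm ev}\sim P$ if $\big||m|-\mu\big|\le1/4$. By (2.1), the resulting function has $L^2$ norm
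$$\lesssim|\lambda|^{-1/2}\langle\omega\rangle^{1/2}R^{-1/2}\qquad\text{or}\qquad\lesssim(P/R)\,P^{-1/2}$$
in the two cases. It has the same frequency localization, and $S_0$ still costs $\sigma$. This proves the claim.

*Step 3: nonstatic aligned pieces.* By Lemma 3.2 and (3.1), property (d) holds for $\chi f$ as soon as, for some $\ell\ge1$,
$$\|\chi f\|_2\lessapprox1,\qquad\|[\chi f]_\ell\|_{\mathcal A}+\|[\chi f]_\ell\|_{L^2_zL^\infty_{t,\tau}}\lessapprox(\ell P)^{-1/2}.\tag{4.8}$$
For kind 3, $f$ is negligible outside $B$. Moreover, Cauchy–Schwarz in $\omega$ and almost orthogonality on unit time intervals give
$$\sum_j\|f_j\|^2_{L^2_zL^\infty_tL^2_\tau}+\|[f]\|^2_{L^2_zL^\infty_{t,\tau}}\lessapprox\|d^{1/2}\hat f\|_2^2\lessapprox R^{-1}.\tag{4.9}$$

Suppose first that $R\ge T^{-2\delta}P$, and take $\ell=1+R/P$. Since $\partial_t+\rho\partial_\tau=S_0/t$, the three terms of $[\chi f]_\ell$ obey the same bounds. For kinds 1 and 2, (4.8) follows from $\|\chi f\|_2\lessapprox R^{-1/2}$. For kind 3, (2.6) lets us replace $f$ on each unit square by $f^I$ with $|I|\lessapprox1/P$. Then (2.4) and (4.5) give $\|[\chi f]\|_{L^\infty_{t,\tau}L^2_z}\lessapprox(PR)^{-1/2}$. Together with (4.9), this proves (4.8).

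Now suppose that $R<T^{-2\delta}P$. Put $\alpha_j=\chi e^{-ij\phi}f_j$, so that $\chi f=\sum e^{ij\phi}\alpha_j$. Differentiating $e^{-ij\phi}f_j$ in $t$ or $\tau$ amounts to applying $\omega-j/\rho$ or $\lambda-j/\rho^2$ to $f_j$. With the coefficients written on the left, $\omega-\rho\lambda=(it)^{-1}S_0$, and
$$\rho\omega-j=(m-j)-(\omega-\rho\lambda)r,\qquad\rho^2\lambda-j=(\rho\omega-j)-\rho(\omega-\rho\lambda).$$
Each derivative of $\alpha_j$ therefore costs $R/P$. Thus $(\alpha_j)$ is a profile of order $O(T^\delta R)$, and it is odd for kinds 2 and 3.

For kind 1, Bernstein's inequality and (4.7) give (4.8) with $\ell=1$. For kind 2, Bernstein's inequality gives (a) and (c). For kind 3, (c) follows from (4.9). To obtain (a), use (2.6) to replace $f$ at a given point by $f^I$ with $|I|\lessapprox1/R$. Bernstein's inequality in $\tau$ then gives
$$\|\alpha\|_{L^\infty_{t,\tau}L^2_z}\lessapprox(R/P)^{1/2}\|f^I\|_{\mathcal X^0}\lessapprox(PR)^{-1/2},$$
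which implies (a).

*Step 4: static pieces.* What remains is the static part, cut to $|\omega|\lesssim T^\delta$ and multiplied by $\chi$. Call it $u_{\rm s}$. By (4.4), (4.6) and Step 2, each of its pieces has $L^2_\eta L^\infty_t$ norm $\lessapprox\langle P\xi\rangle^{-1/2}$. This gives the first bound in (b), and also (c).

For the second bound, decompose only in $\lambda$, and put $A_0=T^{-\delta}P|\lambda|$. Consider the part with angular frequencies $\gtrsim A_0$, or the whole function if $A_0\le1$. By (2.1), Cauchy–Schwarz in $\mu$ and (N1), its $L^\infty_zL^2_\tau L^\infty_t$ norm is $\lessapprox|\lambda|^{1/2}/\max(1,A_0)\lessapprox P^{-1/2}$.

On angular frequencies $\lesssim A_0$, use (4.1). By Lemma 3.1(a) and the resolvent identity, each $\lambda$-derivative of the localized resolvent $(L_\lambda-(\omega-i/P)^2)^{-1}$ costs $A_0/|\lambda|$. Each $\omega$-derivative costs $|\lambda|^{-1/2}+T^{-\delta}$. Both are $\lesssim T^{-\delta/2}P$, so again only neighbouring regions of the source contribute. The resolvent has $L^1_z\to L^\infty_z$ norm $\lesssim\sum\mu^{-1}\lessapprox1$, and $\varpi\gtrsim P\min(1,|\xi|)$ when $|m|\le1/2$. Hence (N3) gives $\||\omega|^{1/2}\hat f\|_{L^2_\xi L^\infty_z}\lessapprox P^{-1/2}$, which completes the proof. ∎

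Put $\bar U=U+u_{\rm s}$. Subtracting from a profile of order $\sigma$ its translate by $h$ multiplies its norms by $O(\min(1,\sigma|h|))$. Thus (c) and (4.7) yield
$$\|\chi\bar U_h\|_{\mathcal B}\lessapprox P^{-1/2},\qquad\|\chi(\bar U_h-\bar U_0)\|_2\lessapprox(P|h|)^{1/2},\tag{4.10}$$
and likewise for $U$.

Let $K$ be a Schwartz function on $\mathbb R^3$ with integral $1$ and Fourier support in the unit ball. For a function $H$ of one variable, set
$$H(U)^{(\sigma)}=\int\sigma^3K(\sigma h)\,H\big(U(\cdot+h)\big)\,dh .$$
This is a profile of order $\sigma$. Since $U(\theta+\pi)=-U(\theta)$, it has the same parity as $H$. We define $H(\bar U)^{(\sigma)}$ in the same way.

Finally, for $j\ne0$ and $\tau>0$,
$$e^{ij\phi}=c_j\,\tau^{1/2}|j|^{-1/2}\int e^{i(t\omega-\tau\omega^2/j)}\,d\omega,\qquad|c_j|=\pi^{-1/2},\tag{4.11}$$
and the phase is stationary at $\omega=j/\rho$. So, for $P\ge T^\delta$ and a profile $V$ of order $\sigma$, the spectrum of $\chi V_0$ lies within $O(T^\delta\sigma/P)$ of the components of $\Sigma$ that correspond to the harmonics of $V$.

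### 4.3. Estimate for the linearized equation

The next lemma is where parity enters. Let $j$ range over the odd integers with $|j|\sim M$. For $n\in\mathbb Z$, let $\mathcal C_{j,n}$ be the arc of points $\xi_0=(\omega_0,\omega_0^2/j)$ with $|\omega_0-n|\le1$ and $1/8\le j/\omega_0\le8$. Put
$$\beta^2=\begin{cases}\min(1,|\lambda|/M),&|m|>1/2,\\ \min(1,|\lambda|),&|m|\le1/2,\end{cases}\qquad\qquad\mathfrak y=\frac{d\,|\omega|}{1+|m|}.$$

**Lemma 4.2.** *If $g,W_{j,n}\ge0$ and the $W_{j,n}$ are supported in $|m|\gtrsim1$, then*
$$M^{-1/2}\sum_{j,n}\int\!\!\int_{\mathcal C_{j,n}}(\beta g)(-\xi_0-\xi_2)\,W_{j,n}(\xi_2)\,d\omega_0\,d\xi_2\lessapprox\|\mathfrak y^{1/2}g\|_2\Big(\sum_{j,n}\|(d|\omega|)^{1/2}W_{j,n}\|_2^2\Big)^{1/2}.$$

*Proof.* Put $\xi_1=-\xi_0-\xi_2$, and use subscripts for the quantities attached to $\xi_i$. A direct computation gives
$$k:=j+m_1+m_2=-\frac{\lambda_0\lambda_1}{\lambda_2}(r_0-r_1)^2=-\frac{\lambda_0\lambda_2}{\lambda_1}(r_0-r_2)^2.\tag{4.12}$$
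Fix the dyadic sizes of $\omega_i,\lambda_i,d_i$ and $k$. By (4.12), negligibly small $k$ occur only on a negligible set.

Let $\xi_0$ move along its parabola while one of $\xi_1,\xi_2$ stays fixed. For the other one,
$$\Big|\frac{dm_i}{d\omega_0}\Big|\sim s_i:=|r_i|\,|r_0-r_i|,\qquad s_1s_2\sim\frac{|r_1r_2k|}M .$$
The maps $\omega_0\mapsto m_i$ are at most two to one. Apply Cauchy–Schwarz in $(j,n,\xi_2)$, then on each arc with the weight $\mathfrak y$, and change variables. The square of the best constant is at most a multiple of
$$\frac1M\cdot\frac{\beta^2(1+|m_1|)J_1}{|\omega_1|s_1}\cdot\frac{J_2}{|\omega_2|s_2}\sim\frac{\beta^2(1+|m_1|)J_1J_2}{|m_1m_2k|}.\tag{4.13}$$
Here $J_1$ is the supremum of $\int dm_1/d_1$ over one arc with $\xi_2$ fixed. Similarly, $J_2$ is the supremum of $\sum_j\int dm_2/d_2$ over all arcs with $\xi_1$ fixed. We show that (4.13) is bounded.

*Case $|k|\gtrsim1$.* Here $J_2\lesssim|m_2|\min(|k|,M)$. If $|m_1|\le1/2$, then $J_1\lesssim|m_1|$, which suffices. Otherwise $J_1\lesssim1+s_1$. Either $s_1\lesssim1$, or $s_1\sim r_1^2\sim|k\lambda_2|/(M|\lambda_1|)$. Thus (4.13) is $\lesssim\beta^2(1+|\lambda_2/\lambda_1|)\lesssim\beta^2(1+M/|\lambda_1|)\lesssim1$.

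*Case $|k|\ll1$.* Here $J_1\lesssim\min(1,|k|/d_1)$ and $J_2\lesssim|m_2|\min(1,|k|/d_2)$. A sum of three odd integers is nonzero, so $\max(d_1,d_2)\gtrsim1$. This settles the case $|m_1|>1/2$.

If $|m_1|\le1/2$, then $J_1\lesssim\min(|k|,|m_1|)$, and (4.13) is $\lesssim\beta^2/\max(|k|,|m_1|)$. For $|r_1|\gtrsim1$ we have $|m_1|\gtrsim|\lambda_1|$. For small $r_1$, (4.12) gives $|k|\gtrsim\min(|\lambda_1|,M)$. In both cases the quotient is bounded. ∎

**Proposition 4.3.** *Let $G$ be odd and $1$-Lipschitz, and let $u'=e^{t/P}\Phi u_P$ with $\Phi$ as above. For every bump $\chi$ and $0\le s\le1$,*
$$\Big|\int\chi\,G(u')\,v_1v_2\,dt\,d\eta\Big|\lessapprox\|v_1\|_{\mathcal X^s}\|v_2\|_{\mathcal X^{1-s}}.$$
*Moreover, $\|\chi u'v\|_2\lessapprox\|v\|_{\mathcal X^1}$ if $\kappa>c_1$ on the spectrum of $v$.*

*Proof.* Write $u'=U_0+u_{\rm s}+E$ on the support of $\chi$. By dyadic decomposition and symmetry, we may assume $\kappa_2\lesssim\kappa_1$ and $\|v_1\|_{\mathcal X^0}=\|v_2\|_{\mathcal X^1}=1$. By (2.4), $\|v_1\|_{L^2(\mathcal R)}\lessapprox P^{1/2}$. We may therefore discard any part $V$ of the potential for which
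$$\|\chi Vv_2\|_2\lessapprox P^{-1/2}.\tag{4.14}$$

*Case 1: $v_2$ is nonresonant.* We have $\|\chi u'\|_{\mathcal B}\lessapprox P^{-1/2}$, so Lemma 3.2(a) gives (4.14) for $u'$ and hence for $G(u')$.

*Case 2: $v_2$ is resonant.* By Proposition 4.1 and (2.5), $E$ and $u_{\rm s}$ satisfy (4.14). By Lemma 3.2(d) and (4.7),
$$\|\chi U_0v_2\|_2\lessapprox1,\qquad\|\chi(U_h-U_0)v_2\|_2\lessapprox|h|^{1/2}.$$
Together with Case 1, this proves the last assertion of the proposition.

These bounds also let us replace $G(u')$ by the restriction of $G(U)^{(\sigma_*)}$, with $\sigma_*\sim T^{-2\delta}P$, or by $0$ if $\sigma_*<1$. Since $G$ is Lipschitz, dyadic telescoping writes this profile as a sum of odd profiles $\sum e^{ij\theta}\alpha_j$ of orders $\sigma\le\sigma_*$, each with $\|\alpha\|_{\mathcal A}\lessapprox\sigma^{-1/2}$. Fix one of them, and restrict to $|j|\sim M$.

Insert (4.11) and cut the integral smoothly into the arcs $\mathcal C_{j,n}$. Since $P/|j|\ge T^\delta$, the $n$-th part is negligible unless $|j/\rho-n|\le2$. Let $\chi_{j,n}(\rho)$ be cutoffs to these sets, with bounded overlap in $n$, and put
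$$w_{j,n}=\tau^{1/2}\chi\,\chi_{j,n}\,\alpha_j\,v_2 .$$
The factor multiplying $v_2$ has spectrum of radius $e\sim T^\delta\sigma/P\ll1$. Hence, on the spectrum of $w_{j,n}$, we have $|\omega|\sim|\omega_2|$, $|m|\gtrsim1$ and $d|\omega|\lesssim\Lambda_e$. Almost orthogonality and Lemma 3.2(c) give
$$\sum_{j,n}\int d|\omega|\,\Big(\|\hat w_{j,n}\|^2_{L^2_z}+|\lambda_2|\,\|\hat w_{j,n}\|^2_{L^1(B^c)}\Big)\,d\xi\lessapprox\frac{eP}\sigma\lessapprox1.\tag{4.15}$$

On $B$, use Cauchy–Schwarz in $z$ and Lemma 4.2 with $\beta g=\|\hat v_1\|_{L^2(B)}$. We must check that $\|\mathfrak y^{1/2}g\|_2\lessapprox1$. For $|m_1|\le1/2$ this follows from (2.3). Otherwise $|\omega_2|\lesssim\kappa_1\sim|\omega_1|$, so $|\omega_1|\gtrsim M$. The levels $\mu\ge|m_1|/2$ then gain the factor $|\lambda_1|/N\lesssim|\lambda_1|/M$, by Lemma 3.1(b). The other levels gain $1/|m_1|\lesssim|\lambda_1|/M$ from the weight of $\mathcal X^0$.

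On $B^c$, the same pairing works if $|\lambda_1|\gtrsim M$, since then $\beta\sim1$. If $|\lambda_1|\ll M$, then $|\lambda_2|\sim M$. In that case we pair $L^\infty_z$ with $L^1_z$, using (2.3) and the second term of (4.15). This produces the factor $(|\lambda_1|/M)^{1/2}\lesssim\beta$, and Lemma 4.2 applies again.

*Case 3: $v_2$ is low.* Put $\nu=|\omega_2|$, so that $\nu\le c_1$ and $|\lambda_2|\le c_1|\omega_2|$. Lemma 3.2(b), (2.5) and Proposition 4.1 give
$$\|\chi\bar U_hv_2\|_2\lessapprox\nu^{1/2},\qquad\|\chi(\bar U_h-\bar U_0)v_2\|_2\lessapprox(\nu|h|)^{1/2},$$
and likewise for $U$. Put $\sigma=T^{-2\delta}P\nu$. If $\sigma<1$, the whole potential satisfies (4.14). Otherwise write $v_1=v'+v''$, where $v''$ is the part with $|\omega_1|\sim\nu$ and $|m_1|>1/2$.

For $v'$, replace $G(u')$ by the restriction $V$ of $G(\bar U)^{(\sigma)}$; the difference satisfies (4.14). The spectrum of $\chi V$ lies within $O(T^{-\delta}\nu)$ of $\Sigma$. Near a nonzero arc we have $\nabla_\xi m=(2r,-r^2)$ with $r\sim1$. So the contributing frequencies of $v'$ have $r_1\sim1$ and $\operatorname{dist}(m_1,\mathbb Z)\sim\nu$. Near the origin, they have $|\omega_1|\sim\nu$ and $|m_1|\le1/2$. In both cases the weight of $\mathcal X^0$ is $\gtrsim\nu$. The integral is thus $\lesssim\nu^{-1/2}\|\chi Vv_2\|_2\lessapprox1$.

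For $v''$, Cauchy–Schwarz in $\lambda$ and (2.2) give $\|v''\|_{L^2(\mathcal R)}\lessapprox(P\nu)^{1/2}$. By (2.5), $\|u_{\rm s}v_2\|_2\lessapprox(P\nu)^{-1/2}$. We may therefore discard $u_{\rm s}$ and replace $G(u')$ by the restriction of $G(U)^{(\sigma)}$. This profile is odd, so its time frequencies are bounded away from zero. Its integral against $\chi v''v_2$ is negligible. ∎

### 4.4. Estimate of the source term

In this subsection and the next, $F$ is even, $F(0)=0$ and $|F''|\le1$. Thus $|F(a)-F(a')|\le(|a|+|a'|)\,|a-a'|$.

**Proposition 4.4.** *For $h=\chi F(u)$, the expression in (N3) is $\lessapprox1$.*

*Proof.* Bernstein's inequality on unit time intervals gives, for $M\ge1$,
$$\|\mathbf 1_{|\omega|\le M}\widehat{fg}\|_{L^2_\xi L^1_z}\lesssim M^{1/2}\|f\|_{\mathcal B}\|g\|_2 .$$
Measure functions by $M^{-1/2}$ times the norm on the left. Then $h$ has size $\lessapprox1$. For $1\le\sigma\le P$, Proposition 4.1(d) and (4.10) show that $h$ differs from $\chi\,(F(\bar U)^{(\sigma)})_0$ by a term of size $\lessapprox\sigma^{-1/2}$. The approximant has spectrum in $\varpi\lesssim T^\delta\sigma$. Summing over the dyadic values of $\varpi$ proves the first bound.

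For the second bound, use the even profile $F(U)^{(\sigma)}$ instead. The additional error is dominated by $\chi(|u|+|U_0|)\,|u_{\rm s}|$. Its $L^2$ norm is
$$\lesssim P^{1/2}\|\chi(|u|+|U_0|)\|_{\mathcal B}\,\|u_{\rm s}\|_{L^\infty_zL^2_\tau L^\infty_t}\lessapprox P^{-1/2}.\qquad∎$$

### 4.5. Estimate in thin frequency sectors

**Proposition 4.5.** *Let $M\ge T^{2\delta}$ and $\|w\|_{\mathcal X^1}\le1$. Suppose that $|m|\sim\mu\sim M$ on the spectrum of $w$, that $\log|r|$ lies in an interval of length $O(1/M)$, and that $S$ and $\Omega$ cost $O(M)$. Then, for every $\chi_0\in C_c^\infty(1/4,4)$,*
$$\Big|\int\chi_0(t/T')F(u)\,w\,dt\,d\eta\Big|\lessapprox M^{-1}.$$

*Proof.* At fixed $\omega$, $|m|$ ranges over an interval of bounded length. The proof of (2.5) therefore gives
$$\||\omega|^{-1/2}w\|_{L^\infty_\eta L^2_t}+\|\partial_t^{-1}w\|_\infty\lessapprox M^{-1}.\tag{4.16}$$
So any part of the source whose $L^1_\eta H^{1/2}_t$ norm is $\lessapprox1$ is acceptable. By reflection, we may assume $r>0$.

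*Case 1: $T'\ge T^{2\delta}r$.* Scale so that $r=r_0+O(1/M)$ with $r_0\in[\frac34,\frac32]$, and put $M_*=\min(M,P)$. By (2.6), only the strip
$$\mathcal S=\{t\sim P,\ |\rho-r_0|\lesssim T^\delta/M_*\}$$
matters. The flow of $S$ dilates $\rho$, so Sobolev's inequality along it gives
$$\|f\|^2_{L^2(\mathcal S)}\lessapprox M_*^{-1}\|f\|_{L^2(t\sim P)}\big(\|f\|_{L^2(t\sim P)}+\|Sf\|_{L^2(t\sim P)}\big).\tag{4.17}$$

Let $f$ be a piece of $u$ with $|\omega|\ge1$, and put $\nu=\min(|\omega|,M_*)$. If $f$ is elliptic, (4.4) and (4.17) give
$$\|f\|_{L^2(\mathcal S)}\lessapprox(M_*|\omega|)^{-1/2}.\tag{4.18}$$
If $f$ is hyperbolic, it agrees on $\mathcal S$ with a function $f'$ such that
$$\|f'\|_{\mathcal X^0}\lessapprox(\nu|\omega|)^{-1/2},\qquad\|Sf'\|_{\mathcal X^0}\lessapprox1.\tag{4.19}$$
Indeed, if $A\ge|\omega|$ or $f$ is not aligned, take $f'=f$ or $0$, by (4.5) and (4.6). Otherwise take $f'=f^I$ with $|I|\sim T^\delta/\nu$, by (2.6).

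Suppose that $P\le M$. Then (2.4) and (4.17)–(4.19) give $\langle\omega\rangle^{1/2}\|f\|_{L^2(\mathcal S)}\lessapprox1$ for every piece, including those with $|\omega|\le1$. A cutoff to $\mathcal S$ has bounded time derivatives. Hence the localization of $u$ to $\mathcal S$ is $\lessapprox1$ in $L^2_\eta(L^\infty_t\cap H^{1/2}_t)$. That of $F(u)$ is therefore $\lessapprox1$ in $L^1_\eta H^{1/2}_t$, as required.

Suppose that $P>M$. Put $u^<=e^{t/P}\psi(\omega/M)u_P$ and $u^>=u-u^<$. For a suitable bump $\chi$, the integral equals
$$\int_0^1\!\!\int\chi F'(u^<+su^>)\,u^>w\,dt\,d\eta\,ds-\int\partial_t\big(\chi F(u^<)\big)\,\partial_t^{-1}w\,dt\,d\eta .$$
Expand the linear factors $u^>$, $u^<$ and $\partial_tu^<$ into pieces. Each term is $O(\nu/M)$ times an integral $\int\chi G(u')fw'$ as in Proposition 4.3, where $w'$ is $w$ or $M\partial_t^{-1}w$. Here we set $\nu=1$ when $|\omega|\le1$.

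Each such integral is $\lessapprox1/\nu$. For $|\omega|\le1$, and for hyperbolic pieces by (4.19), this is the trilinear estimate. For elliptic pieces it follows from (4.18) and the last assertion of Proposition 4.3.

*Case 2: $T'<T^{2\delta}r$.* Scale so that $T'=1$. Then $|\lambda|\lesssim T^{2\delta}|\omega|$ on the spectrum of $w$. Split the source smoothly into an inner part, where $|z|+|\tau|\lesssim T^{-3\delta}$, and an outer part.

On the inner part use
$$w=t^{-1}S\partial_t^{-1}w-t^{-1}(xX+yY+2\tau\partial_\tau)\,\partial_t^{-1}w .$$
By Lemma 3.1(a), the bound (4.16) survives repeated application of $X\partial_t^{-1}$, $Y\partial_t^{-1}$ and $T^{-2\delta}\partial_\tau\partial_t^{-1}$. The second term thus gains $T^{-\delta}$, and we iterate the identity on it until the remainder is negligible. In every other term we integrate $S$ by parts once. Since $F(u)$ and $SF(u)$ are $\lessapprox1$ in $L^1(t\sim1)$, (4.16) gives the bound $1/M$.

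On the outer part, it suffices as before to show that each piece has $\langle\omega\rangle^{1/2}\|f\|_{L^2}\lessapprox1$ there. This follows from (2.4), (4.4) and (4.5), unless $f$ is hyperbolic with $\sigma\le T^{-5\delta}|\omega|$. For such a piece, $|r|$ and $(\sigma/|\lambda|)^{1/2}$ are $\lesssim T^{-5\delta}$. It is then negligible on the outer part, by Lemmas 2.2 and 3.1(a). ∎

### 4.6. Estimate of the $L^\infty$ norm

**Lemma 4.6.** *For $s\in\{0,\frac12\}$ and $t\sim T$,*
$$\|L^{1/2}u_T\|_{\mathcal X^s}\lesssim\sum_\Gamma\|\Gamma u_T\|_{\mathcal X^s},\qquad\|u(t)\|_\infty\lessapprox t^{-1/2}\sum_\Gamma\|\Gamma u_T\|_{\mathcal X^{1/2}}.$$

*Proof.* The first bound follows from $L=-\tilde X^2-\tilde Y^2-2\Omega\partial_\tau$.

For the second, write a piece as $f=\int dm\int e^{i(t\omega-\tau\omega^2/m)}a\,d\omega$, with $2\pi a=|\lambda/m|\hat f$. The inner integral is
$$\lesssim t^{-1/2}\|a\|_{L^2_\omega}^{1/2}\big(\|a\|_{L^2_\omega}+\|\omega\partial_\omega a\|_{L^2_\omega}\big)^{1/2}.$$
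For $|\tau\lambda|\gtrsim t|\omega|$ this is the dispersive estimate for the Schrödinger equation. Otherwise it is the geometric mean of the trivial bound and the bound from one integration by parts.

Now apply Cauchy–Schwarz in $m$, with (2.2), (2.3) and Lemma 3.1(a). This gives
$$\|f(t)\|_\infty\lessapprox t^{-1/2}\big((A+\mu)|\lambda|\big)^{1/2}\|f\|_{\mathcal X^{1/2}}\lesssim t^{-1/2}(A+|\lambda|+N)\|f\|_{\mathcal X^{1/2}}.$$
Summing over the pieces proves the lemma. ∎

### 4.7. Conclusion

Let $u\in\mathcal Z(b)$ with $b\le1$. Let $\tilde u$ solve $\Box\tilde u=|u|^p$ with the data of (1.1). We claim that $\tilde u\in\mathcal Z(C\varepsilon+Cb^p)$.

The energy inequality, (4.3) and the embedding $H^1\subset L^4$ give the last three bounds of (4.3) for $\tilde u$. They also give a polynomial bound for $\|\Gamma\tilde u\|_2$. This covers all bounded times. Write
$$\Box(\zeta\tilde u)=f_0+\sum_{T'\ge C_0}\chi_0(t/T')|u|^p,$$
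where $f_0$ has fixed compact support and $\|\Gamma f_0\|_2+\|\partial_tf_0\|_2\lesssim\varepsilon+b^p$. In (4.1), the terms with $T'>T^2$ are negligible.

On $t\sim T'$ we may replace $|\cdot|^p$ by an even function $F$ with $|F''|\lesssim(bT'^{-1/4})^{p-2}$. After undoing the normalizations, the bounds of Sections 4.3–4.5 acquire the factor
$$(bT'^{-1/4})^{p-2}(bT'^\gamma)^2\le b^p\,T'^{-2\gamma}.\tag{4.20}$$

*The norms (N1).* By (4.1) and $|D_T|\ge|D|$, it suffices to test the differentiated sources against the unit ball of $\mathcal X^{1-s}$. For $f_0$, use (2.4) and Sobolev's embedding. For the other terms, use
$$F(u)=u\int_0^1F'(\vartheta u)\,d\vartheta,\qquad\Gamma F(u)=F'(u)\,\Gamma u\quad(\Gamma\ne1),$$
and apply Proposition 4.3 in each region. Commuting $S$ with $e^{-t/T}$ produces $T\partial_T\tilde u_T$, which is estimated in the same way after differentiating (4.1) in $T$.

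*The norm (N2).* The range $M\le T^{2\delta}$ and the term $(1-Q_M)\tilde u_T$ are controlled by (N1). For $Q_M\tilde u_T$, duality in (4.1) produces a test function as in Proposition 4.5. The term $f_0$ is handled by (4.16).

*The norm (N3).* Use Proposition 4.4. If $T\le C_0$ or $\rho_0\le T^{-7}$, the trivial bound $C\rho_0^{1/2}T^{7/2}b^p$ suffices instead.

Summing (4.20), we obtain $\mathcal N_T(\tilde u)\le C_\delta T^{C\delta}(\varepsilon+b^p)$. Lemma 4.6 and (2.4) then give
$$\langle t\rangle^{1/2}\|\tilde u(t)\|_\infty+\|\Gamma\tilde u(t)\|_2\le C_\delta\langle t\rangle^{C\delta}(\varepsilon+b^p).\tag{4.21}$$
Choosing $C\delta\le\gamma$ proves the claim.

For small $\varepsilon$, all Picard iterates starting from $0$ therefore lie in $\mathcal Z(2C\varepsilon)$. They are uniformly bounded, so the energy inequality shows that they converge in $H^1\times L^2$ on compact time intervals. It also gives uniqueness among bounded solutions. The limit $u$ solves (1.1) and lies in $\mathcal Z(2C\varepsilon)$. Since $|u|^p\in L^\infty_{\rm loc}H^1$, it has the stated regularity. Estimate (4.21) holds for every $\delta$, which gives the asserted decay.

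It remains to prove scattering. Let $v^{T'}$ be the solution with zero data and source $g=\chi_0(t/T')|u|^p$. Apply the estimate of (N1) to this single term, with $T\sim T'$. By Lemma 4.6 and (2.4),
$$\|v^{T'}(t)\|_{H^1}\lesssim\varepsilon^pT'^{-\gamma}\qquad\text{for }t\le8T'.$$
The equation on unit time intervals gives the same bound for $\|\partial_tv^{T'}\|_2$.

For $t\ge4T'$, $v^{T'}$ coincides with a free wave, whose energy is conserved. Its $L^2$ norm also obeys the same bound for all times. On the spectral set $L\ge T'^{-2}$, that norm is controlled by its average over $[4T',8T']$. On the complement, Bernstein's inequality bounds it by $CT'^{-1}\|g\|_{L^1}\lesssim\varepsilon^pT'^{-\gamma}$.

The data and the source for bounded times also generate a free wave bounded in $H^1\times L^2$. The sum of all these free waves is the required $u_+$. ∎

## 5. Proof of Theorem 1.2

For $p\le2$ the local theory in $H^1\times L^2$ shows that $u$ is supported in the light cone. Hence $J(t)=\int u\,d\eta$ satisfies $J''=\|u\|_p^p$ and $|J|\lesssim\langle t\rangle^{4/p'}\|u\|_p$.

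We use the test function method, as in [16]. Take $0\le\varphi\in C_c^\infty(1/2,4)$, equal to $1$ on $[1,2]$, with $|\varphi''|\lesssim\varphi^{1/p}$. Then
$$I(T):=\frac1T\int\varphi(t/T)\|u\|_p^p\,dt=\frac1{T^3}\int\varphi''(t/T)J\,dt .\tag{5.1}$$
Hölder's inequality gives $I(T)\lesssim T^{4-2p'}$.

Suppose that $u$ scatters to $u_+$. Then $u_+\ne0$, because the energy is nonzero. Let $\Pi=\mathbf 1_{[1/K,K]}(L)$, which maps $L^p$ to $L^2$. The averages of the bounded function $\|\Pi u_+(t)\|_2^2$ over $[T,2T]$ converge to
$$\tfrac12\|\Pi u_+(0)\|_2^2+\tfrac12\|L^{-1/2}\Pi\partial_tu_+(0)\|_2^2 .\tag{5.2}$$
This is positive for large $K$, so $\liminf I(T)>0$. For $p<2$ we have a contradiction.

For $p=2$, the bound $I(T)\lesssim1$ and (5.2) give $L^{-1/2}\partial_tu_+(0)\in L^2$. Hence $u$ is bounded in $L^2$, and
$$\lim_{a\to0}\limsup_{t\to\infty}\|\mathbf 1_{[0,a]}(L)u(t)\|_2=0 .$$
Now $J(t)=\int u(t)\psi_t\,d\eta$, where $\psi_t$ is a fixed cutoff dilated by $t$. By scaling, $\|\psi_t\|_2\sim t^2$ and $\|\mathbf 1_{(a,\infty)}(L)\psi_t\|_2=o(t^2)$. Thus $J(t)=o(t^2)$. By (5.1), $I(T)\to0$, which is again a contradiction.

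Finally, let $p<2$ and suppose that $\|u(t)\|_{H^2}\lesssim t^c$. For some small $\vartheta>0$ we have $\|u\|_{H^1}\lesssim\|u\|_p^\vartheta\|u\|_{H^2}^{1-\vartheta}$. If $c$ is small, the power decay of $I(T)$ shows that the $\varphi$-averages of $\|u\|_{H^1}^2$ and $\|u\|_{H^1}^{p+1}$ tend to zero. Testing the identity
$$\tfrac12\big(\|u\|_2^2\big)''=\|\partial_tu\|_2^2-\|L^{1/2}u\|_2^2+\int|u|^pu\,d\eta$$
against $\varphi(t/T)$ gives the same for $\|\partial_tu\|_2^2$. The conserved energy is then zero, contrary to the assumption. ∎

## 6. Final remarks

The proof of Theorem 1.1 applies to every even $F\in C^2(\mathbb R)$ with $F(0)=0$ and $|F''(u)|\lesssim|u|^{p-2}$ near zero, for some $p>2$.

For $p<2$, Theorem 1.2 leaves two possibilities for small nontrivial data: blow-up in finite time, or polynomial growth of the $H^2$ norm along a sequence of times. We expect the first.

On $\mathbf H_n$ the levels are $n,n+2,\dots$. The arithmetic fact used in Lemma 4.2 persists for odd $n$ and fails for even $n$. This suggests that the scattering threshold depends on the parity of $n$, but we prove nothing here for $n\ge2$.
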